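\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\HR}{H_{\mathrm{RKKY}}}
\newcommand{\Himp}{\mathcal{H}_{\mathrm{imp}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[The two-impurity Kondo problem]{The two-impurity Kondo problem: stability of the RKKY singlet and existence of the Jones--Varma transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many spins coupled by a Kondo exchange $J$ to the electrons of an infinite lattice metal. Suppose that their RKKY Hamiltonian has a non-degenerate ground state. For small fixed $J$, we prove that this state governs the spins down to zero temperature and that the scattering at the Fermi level is elastic. For two spins in a particle-hole symmetric metal, we prove that a quantum phase transition separates this regime from the Kondo regime, as predicted by Jones and Varma.
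\end{abstract}

\maketitle

\section{Introduction}

Two magnetic impurities in a metal interact through the conduction electrons. If each is coupled to the electrons by an exchange constant $J$, second order perturbation theory produces a Heisenberg coupling of order $J^2$ between their spins, the \emph{RKKY interaction} \cite{RK,Ka,Yo}. When this coupling is antiferromagnetic, it selects the singlet among the four spin states. In an insulator, the gap above the Fermi sea justifies the argument.

A metal has no such gap, and higher orders diverge logarithmically at low temperature \cite{Ko}. For one impurity and $J>0$, the divergences signal that the electrons screen the spin \cite{Wi}. Deciding between screening and the RKKY singlet is the \emph{two-impurity Kondo problem} \cite{JKW}, the simplest case of the competition that Doniach proposed for heavy fermion materials \cite{Do}. The expected answer has two parts. First, at weak coupling the singlet should survive down to zero temperature. Second, according to the numerical work of Jones, Varma and Wilkins \cite{JV,JVW}, a critical point should separate the two regimes. Monte Carlo simulations saw no such point \cite{FH}, and it was then understood that the transition requires a particle-hole symmetry \cite{MKJ,ALJ}. It is also predicted for impurities coupled to separate leads \cite{ZCSV}; see \cite{CM} for recent numerical work.

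To our knowledge, neither part has been proved. The renormalization group results of \cite{BGJ,GJ} concern one impurity in hierarchical models. On finite bipartite lattices, reflection positivity gives the total spin of the ground state \cite{Sh}, but no estimate uniform in the volume. The closest mathematical work deals with photons. Amour and Faupin \cite{AF} showed that the second order hyperfine interaction leaves the dressed hydrogen atom with a unique ground state, and Hasler and Lange \cite{HL} treated second order splittings in generalized spin-boson models. In those models the coupling becomes negligible at low energy, whereas the coupling to a Fermi sea is marginal.

In this paper we carry the idea of \cite{AF} over to the Fermi sea. We prove the first part of the expected answer for any number of spins, and the existence of the transition for two spins.

\subsection{The model and the main results}

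Let $\mathbb L$ be a countable set and $\mathsf t$ a bounded real symmetric operator on $\ell^2(\mathbb L)$. The chemical potential is included in $\mathsf t$. Spins $S_1,\dots,S_N$, of arbitrary magnitudes, sit at distinct sites $x_1,\dots,x_N$ and act on a finite-dimensional space $\Himp$. Let $\nu_{ab}(\cdot):=\langle\delta_{x_a},\mathbf 1_{(\cdot)}(\mathsf t)\delta_{x_b}\rangle$. We always assume:
\begin{itemize}
\item[(H)] The matrix valued measure $\nu$ has a Lipschitz density $\rho(\epsilon)$ near $\epsilon=0$.
\end{itemize}
This holds for nearest neighbour hopping on $\mathbb Z^d$ whenever the Fermi energy is not a critical value of the dispersion relation. We set $\rho_0:=\rho(0)$.

For $i=(a,\alpha)$ with $\alpha\in\{\uparrow,\downarrow\}$, let $\psi_i:=c_{x_a\alpha}$ be the electron annihilation operator at $x_a$. Let $M_{(a,\alpha),(a',\alpha')}:=\frac12\delta_{aa'}S_a\cdot\vec\tau_{\alpha\alpha'}$, where $\vec\tau$ denotes the Pauli matrices. In a finite set $\Lambda\subset\mathbb L$ containing the impurities, the Hamiltonian is
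\begin{equation}\label{eq:H}
H_\Lambda:=H^{\rm el}_\Lambda+J\sum_{i,j}\psi_i^*M_{ij}\psi_j+h,\qquad H^{\rm el}_\Lambda:=\sum_{x,y\in\Lambda}\sum_\alpha\mathsf t_{xy}c^*_{x\alpha}c_{y\alpha}.
\end{equation}
Here $h$ is a self-adjoint operator on $\Himp$, describing fields or a direct exchange. At temperature $T=1/\beta$, the impurity free energy and the local Green function are
\begin{align*}
f(J,h,T)&:=-T\lim_{\Lambda\uparrow\mathbb L}\log\frac{\Tr e^{-\beta H_\Lambda}}{\Tr e^{-\beta H^{\rm el}_\Lambda}},\\
\cG_{ij}(\omega)&:=\lim_{\Lambda\uparrow\mathbb L}\int_0^\beta e^{\i\omega t}\big\langle e^{tH_\Lambda}\psi_ie^{-tH_\Lambda}\psi_j^*\big\rangle\,\d t,\qquad\omega\in\pi T(2\mathbb Z+1),
\end{align*}
where $\langle\cdot\rangle$ is the Gibbs state. The limits exist by Lemma \ref{lm:Wick}. For $J=0$, the Green function is the invertible matrix $G(\omega):=\int(\epsilon-\i\omega)^{-1}\nu(\d\epsilon)$. (An $N\times N$ matrix is identified with its tensor product with the identity in the spin index.) The $T$-matrix, and the scattering matrix at the Fermi level, are defined by
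\begin{equation}\label{eq:S}
\cG=G-G\cT G,\qquad\cS_T:=1-2\pi\i\,\rho_0^{1/2}\,\cT(\pi T)\,\rho_0^{1/2}.
\end{equation}
Finally, the RKKY Hamiltonian is
\begin{equation*}
\HR:=-\frac12\sum_{a,b}L_{ab}\,S_a\cdot S_b,\qquad L_{ab}:=\iint_{\epsilon>0>\epsilon'}\frac{\nu_{ab}(\d\epsilon)\,\nu_{ab}(\d\epsilon')}{\epsilon-\epsilon'}.
\end{equation*}
We write $E(H)$ for the lowest eigenvalue of a self-adjoint matrix $H$.

\begin{theorem}\label{thm:RKKY}
Let $h_0$ be self-adjoint on $\Himp$, and suppose that the lowest eigenvalue of $\HR+h_0$ is simple. There exist $J_c,t_c,r,\mathrm C>0$ such that the following holds for $0<|J|\le J_c$ and $0<T\le t_cJ^2$.
\begin{itemize}
\item[(i)] The function $b\mapsto J^{-2}f(J,J^2(h_0+b),T)$ extends holomorphically to the ball $\|b\|<r$ of complex matrices, where it is bounded by $\mathrm C$. As $J\to0$ and $T/J^2\to0$, all its derivatives at $b=0$ converge to those of $b\mapsto E(\HR+h_0+b)$.
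\item[(ii)] For fixed $J$ and $h=J^2h_0$, we have $\cS_T\cS_T^*\to1$ as $T\to0$.
\end{itemize}
\end{theorem}

\begin{remarks}\label{rk:1}
$\quad$
\begin{itemize}
\item[(1)] Take two spins $\frac12$ with $L_{12}<0$, and $h_0=0$. Let $\chi_{ab}$ be the response of $S_a^3$ to a field acting on $S_b^3$. By \emph{(i)}, $\chi_{ab}$ stays bounded as $T\to0$ at fixed $J$, of either sign. Moreover, as $J\to0$ and $T/J^2\to0$,
\[
\langle S_1\cdot S_2\rangle\to-\frac34,\qquad J^2\chi_{ab}\to\frac{(-1)^{a+b}}{2|L_{12}|}.
\]
Statement \emph{(ii)} expresses the absence of inelastic scattering, which characterizes a local Fermi liquid \cite{No}.
\item[(2)] On a half-filled bipartite lattice, $\nu_{ab}$ is even if $x_a,x_b$ lie in the same sublattice, and odd otherwise. Hence, as observed in \cite{Sa},
\[
L_{ab}=\pm\int_0^\infty\Big(\int_{\epsilon>0}e^{-t\epsilon}\nu_{ab}(\d\epsilon)\Big)^2\d t,
\]
with the plus sign in the first case. On $\mathbb Z$ and $\mathbb Z^3$ this is nonzero, because the moment of $\nu_{ab}$ of order $|x_a-x_b|_1$ is nonzero. By the Lieb--Mattis theorem \cite{LM}, Theorem \ref{thm:RKKY} therefore applies, with $h_0=0$, to any cluster of spins $\frac12$ having equally many spins on the two sublattices.
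\end{itemize}
\end{remarks}

For the transition we take two spins $\frac12$ and a direct exchange $h=I\,S_1\cdot S_2$. We require the particle-hole symmetry identified in \cite{MKJ,ALJ}:
\begin{itemize}
\item[(S)] $\mathbb L$ is the disjoint union of $\mathbb L_+$ and $\mathbb L_-$, and $\mathsf t_{xy}=0$ if $x,y$ lie in the same part. Both impurities lie in $\mathbb L_+$, and $\rho_0$ is invertible.
\end{itemize}
One example is a pair of half-filled chains carrying one impurity each. Another is the half-filled lattice $\mathbb Z^3$ with $|x_1-x_2|_1$ even. There $\rho_0$ is the Gram matrix of two plane waves on a curved Fermi surface, so it is invertible.

\begin{theorem}\label{thm:JV}
Assume \emph{(S)}.
\begin{itemize}
\item[(i)] For every $\delta>0$ there is $J_c>0$ such that $\lim_{T\to0}\cS_T=1$ whenever $0<|J|\le J_c$ and $I\ge(L_{12}+\delta)J^2$.
\item[(ii)] There is $\mathrm C>0$ such that $\lim_{T\to0}\cS_T=-1$ whenever $I\ge0$ and $J\ge\mathrm C(1+I)$.
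\item[(iii)] For every $I>0$, there exist $J_*\in(0,\infty)$ and sequences $T_n\to0$, $J_n\to J_*$ such that $\det\cS_{T_n}=0$ at the coupling $J_n$.
\end{itemize}
In cases \emph{(i)} and \emph{(ii)}, all impurity susceptibilities stay bounded as $T\to0$.
\end{theorem}

\begin{remarks}
$\quad$
\begin{itemize}
\item[(1)] The phase shifts are thus exactly $0$ throughout the first region and exactly $\pi/2$ throughout the second. No analytic function interpolates between the two. By \emph{(iii)}, there is no neighbourhood of $J_*$ in which Fermi liquid behaviour sets in uniformly.
\item[(2)] We do not prove that $J_*$ is unique, and we do not obtain the critical exponents of \cite{ALJ}. Nor do we prove the prediction that, for small $I$, the Kondo temperature at $J_*$ is of order $I$.
\end{itemize}
\end{remarks}

\subsection{Notation and outline of the proof}

The idea taken from \cite{AF} concerns the starting point of an infrared iteration. When the unperturbed level is degenerate, one does not start at the ultraviolet scale. One starts at a cutoff tied to the coupling constant, where the Feshbach--Schur map \cite{BFS} already shows the second order splitting as a true gap. The softer modes are then added scale by scale, in the spirit of \cite{Pi}.

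Our cutoff displaces the soft modes instead of deleting them. For small $\sigma>0$, put
\[
\epsilon^\sigma:=\operatorname{sgn}(\epsilon)\,\sigma\ \text{ if }|\epsilon|\le\sigma,\qquad\epsilon^\sigma:=\operatorname{sgn}(\epsilon)\,\sigma^2\lceil|\epsilon|\sigma^{-2}\rceil\ \text{ if }|\epsilon|>\sigma,
\]
and let $\nu_\sigma$ be the image of $\nu$ under $\epsilon\mapsto\epsilon^\sigma$. It has $O(\sigma^{-2})$ atoms. To each atom $e$ we attach $2N$ fermion modes $c_{e,b,\alpha}$ of energy $e$, and we set
\[
\psi_{a\alpha}:=\sum_{e,b}\big(\nu_\sigma(\{e\})^{1/2}\big)_{ab}\,c_{e,b,\alpha}.
\]
This is a finite bath with Green function $G_\sigma(\omega)=\int(\epsilon^\sigma-\i\omega)^{-1}\nu(\d\epsilon)$. Let $H_0$ be its Hamiltonian, shifted so that the Fermi sea $\Omega$ has energy $0$. All other eigenvalues of $H_0$ are at least $\sigma$. We define
\begin{equation*}
W:=J\sum_{i,j}\psi_i^*M_{ij}\psi_j,\quad H_\sigma:=H_0+W+h,\quad E_\sigma:=E(H_\sigma),\quad K_\sigma:=H_\sigma-E_\sigma.
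\end{equation*}
Let $\Pi$ be the projection onto $\Himp\otimes\Omega$, $\bar\Pi:=1-\Pi$, and $\bar H:=\bar\Pi H_\sigma\bar\Pi$. The Feshbach--Schur operator is
\begin{equation*}
F(z):=h-z-\Pi W\bar\Pi(\bar H-z)^{-1}\bar\Pi W\Pi .
\end{equation*}

In Section \ref{sec:gap} we take $\sigma=|J|^{3/2}$ and use $F(z)$ to show that $H_\sigma$ has a gap of order $J^2$. From there on we must depart from \cite{AF}. The soft electrons undergo a potential scattering that does not decrease with the energy, so that relative form bounds deteriorate along the iteration. In Section \ref{sec:IR} we therefore iterate on effective actions. The gap converts the cutoff system into a small action for the soft electrons. At each scale, the quadratic part of this action is resummed exactly, and the remainder contracts. The tools are standard: polymer expansions in imaginary time \cite{DFF,KP,Ue}, determinant bounds \cite{GK,Le,SW}, and the dressing of the covariance \cite{BG,GM}.

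Section \ref{sec:proofs} proves the two theorems. For Theorem \ref{thm:JV}, it makes rigorous the phase shift argument of \cite{MKJ,ALJ} and the strong coupling picture of \cite{No}. Standard facts are collected in the appendix.

We denote by $\Gap(H)$ the difference between the two lowest eigenvalues of $H$, counted with multiplicity. We write $x\lesssim y$ for $x\le\mathrm Cy$, with $\mathrm C$ independent of $J$, $h$, $T$ and all cutoffs.

\section{Existence of a gap at the cutoff $|J|^{3/2}$}\label{sec:gap}

In this section $\sigma:=|J|^{3/2}$ and $\ell:=\log(1/\sigma)$. After adding a constant to $h$, we assume that $E(h)=0$. Given $0<\delta\le1$, we consider the condition
\begin{equation}\label{eq:A}
\Gap(h+J^2\HR)\ge\delta\,(J^2+\|h\|).
\end{equation}

\begin{theorem}\label{thm:gap}
For each $0<\delta\le1$ there is $J_c>0$ such that the following holds if $0<|J|\le J_c$ and $h$ satisfies \eqref{eq:A}. With $\gamma:=\delta J^2/2$,
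\begin{equation}\label{eq:gap}
\Gap(K_\sigma)\ge\gamma,\qquad|E_\sigma-E(h+J^2\HR)|\lesssim|J|^{1/5}(J^2+\|h\|).
\end{equation}
For $\beta\ge J^{-2}$,
\begin{equation}\label{eq:trace}
\Tr e^{-\beta K_\sigma/4}\le2\dim\Himp .
\end{equation}
For every operator $Y$ on $\Himp$,
\begin{equation}\label{eq:vertex}
\big\|(K_\sigma+\gamma)^{-1/4}\,Y\psi_i\,(K_\sigma+\gamma)^{-1/4}\big\|\lesssim\|Y\|\,\gamma^{-1/2}(\ell\sigma)^{1/4}.
\end{equation}
\end{theorem}

\subsection{Preliminary lemmas}

Split $\psi_i=\psi_i^++\psi_i^-$ according to the sign of the energy $e$. The operators $\psi_i^+$ and $(\psi_i^-)^*$ annihilate $\Omega$. We let $A$ stand for any one of them.

\begin{lemma}\label{lm:form}
We have $A^*A\le1$, $A^*A\lesssim\ell H_0$, $\Pi W\Pi=0$, and
\begin{equation}\label{eq:form}
|\langle\Phi,W\Phi\rangle|\lesssim|J|\,\ell^{1/2}\,\|\Phi\|\,\|H_0^{1/2}\Phi\|.
\end{equation}
For small $J$, it follows that $-\sigma/4\le E_\sigma\le0$ and $K_\sigma\ge\frac12H_0-\sigma/4$.
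\end{lemma}

\begin{proof}
The anticommutation relations give $A^*A\le1$. By the Cauchy--Schwarz inequality and (H),
\[
A^*A\le\Big(\int|\epsilon^\sigma|^{-1}\nu_{aa}(\d\epsilon)\Big)H_0\lesssim\ell H_0 .
\]
Since the Pauli matrices are traceless, $\sum_{i,j}M_{ij}\langle\Omega,\psi_i^*\psi_j\Omega\rangle=0$. Thus $W$ equals its normal ordered form, and $\Pi W\Pi=0$. Each normal ordered term has a factor $A$ on the right or a factor $A^*$ on the left, which gives \eqref{eq:form}. Hence $H_\sigma\ge\frac12H_0-\mathrm CJ^2\ell\ge\frac12H_0-\sigma/4$ for small $J$. Finally $E_\sigma\le E(\Pi H_\sigma\Pi)=0$, the last operator being taken on $\operatorname{Ran}\Pi$, and so $K_\sigma\ge H_\sigma$.
\end{proof}

\begin{lemma}\label{lm:Feshbach}
For small $J$ and real $|z|\le\sigma/4$, the operator $F(z)$ is well defined. It has the same number of negative eigenvalues, and of zero eigenvalues, as $H_\sigma-z$. Moreover,
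\begin{equation}\label{eq:F}
\|F(z)-(h+J^2\HR-z)\|\lesssim|J|^{1/5}(J^2+\|h\|).
\end{equation}
\end{lemma}

\begin{proof}
On $\operatorname{Ran}\bar\Pi$ we have $H_0\ge\sigma$. Therefore \eqref{eq:form} gives $\pm\bar\Pi W\bar\Pi\le\theta H_0$, where $\theta\lesssim|J|(\ell/\sigma)^{1/2}\lesssim|J|^{1/5}$. For $\theta\le1/2$ we obtain, on $\operatorname{Ran}\bar\Pi$,
\begin{equation}\label{eq:sandwich}
0<(1-\theta)(H_0-\sigma/2)\le\bar H-z\le(1+\theta)(H_0+\|h\|+\sigma).
\end{equation}
With the invertible operator $U:=1+(\bar H-z)^{-1}\bar\Pi W\Pi$, one has
\[
H_\sigma-z=U^*\big(F(z)\oplus(\bar H-z)\big)U .
\]
The statement on eigenvalues follows from Sylvester's law of inertia.

For $u\ge-\sigma/2$, let $R(u):=\Pi W\bar\Pi(H_0+u)^{-1}\bar\Pi W\Pi$. The operator $W\Pi$ creates one particle and one hole. Since $\operatorname{tr}(\tau^p\tau^q)=2\delta_{pq}$, we find
\[
R(u)=\frac{J^2}2\sum_{a,b}S_a\cdot S_b\iint_{\epsilon>0>\epsilon'}\frac{\nu_{ab}(\d\epsilon)\,\nu_{ab}(\d\epsilon')}{s^\sigma+u},\qquad s^\sigma:=\epsilon^\sigma-(\epsilon')^\sigma .
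\]
Put $s:=\epsilon-\epsilon'$. Then $s^\sigma\ge\max(s,2\sigma)$ and $s^\sigma-s\le2\sigma$, so that $s^\sigma+u\ge\frac34s$ and
\[
\Big|\frac1{s^\sigma+u}-\frac1s\Big|\lesssim\min\Big(\frac1s,\frac{\sigma+|u|}{s^2}\Big)\le\frac{(\sigma+|u|)^{1/2}}{s^{3/2}} .
\]
By (H), $s^{-3/2}$ is integrable. Hence $\|R(u)\|\lesssim J^2$ and $\|R(u)+J^2\HR\|\lesssim J^2(\sigma+|u|)^{1/2}$. Inverting \eqref{eq:sandwich}, we get
\[
(1+\theta)^{-1}R(\|h\|+\sigma)\le h-z-F(z)\le(1-\theta)^{-1}R(-\sigma/2).
\]
Since $J^2\|h\|^{1/2}\le|J|(J^2+\|h\|)$, this yields \eqref{eq:F}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}
$\quad$

\noindent\textbf{Step 1.} Let $e_1<e_2$ be the two lowest eigenvalues of $h+J^2\HR$, and let $\Delta$ be the error bound in \eqref{eq:F}. By Lemmas \ref{lm:form} and \ref{lm:Feshbach}, the lowest eigenvalue of $F(E_\sigma)$ is $0$. Hence $|E_\sigma-e_1|\le\Delta$. Let $E'$ be the second eigenvalue of $H_\sigma$. If $E'\le\sigma/4$, then $F(E')$ has at least two non-positive eigenvalues, and the min-max principle gives $E'\ge e_2-\Delta$. Thus
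\[
\Gap(K_\sigma)\ge\min(\sigma/4,\ e_2-e_1-2\Delta).
\]
By \eqref{eq:A}, this is at least $\gamma$ for small $J$.

\smallskip\noindent\textbf{Step 2.} We have $K_\sigma\ge0$ and $K_\sigma\ge\frac12H_0-\sigma/4$, and the spectrum of $H_0$ lies in $\{0\}\cup[\sigma,\infty)$. By the min-max principle, each eigenvalue of $K_\sigma$ is therefore at least one quarter of the corresponding eigenvalue of $1\otimes H_0$. It follows that
\[
\Tr e^{-\beta K_\sigma/4}\le\dim\Himp\,\big(1+e^{-\beta\sigma/16}\big)^{\mathrm C\sigma^{-2}}.
\]
Since $\beta\sigma\ge|J|^{-1/2}$, we obtain \eqref{eq:trace}.

\smallskip\noindent\textbf{Step 3.} By Lemma \ref{lm:form}, $A^*A\lesssim\ell(K_\sigma+\sigma)\le\ell\sigma\gamma^{-1}(K_\sigma+\gamma)$. Using $A^*A\le1$ and the operator monotonicity of the square root,
\[
A^*A\le(A^*A)^{1/2}\lesssim(\ell\sigma/\gamma)^{1/2}(K_\sigma+\gamma)^{1/2}.
\]
That is, $\|A(K_\sigma+\gamma)^{-1/4}\|\lesssim(\ell\sigma/\gamma)^{1/4}$. Now $Y\psi_i=Y\psi_i^++\psi_i^-Y$. We apply this bound on the right in the first term and on the left in the second. The remaining factor $(K_\sigma+\gamma)^{-1/4}$ has norm $\gamma^{-1/4}$, and \eqref{eq:vertex} follows. \qed

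\section{Removal of the infrared cutoff}\label{sec:IR}

The result of this section is stated abstractly, because we shall use it at both weak and strong coupling.

A \emph{core} is a finite-dimensional Hilbert space equipped with an integer valued number operator, a self-adjoint operator $K$, and operators $b$, $O_i$, $X_{ij}$, $1\le i,j\le2N$. The $O_i$ lower the particle number by one, and $K$, $b$, $X_{ij}$ conserve it. Let $\eta_i(t),\bar\eta_i(t)$ be $\beta$-antiperiodic Grassmann fields which anticommute with the $O_i$ and $O_i^*$. We set
\begin{align}
B(t)&:=b+\sum_i\big(\bar\eta_i(t)O_i+O_i^*\eta_i(t)\big)+\sum_{i,j}\bar\eta_i(t)X_{ij}\eta_j(t),\notag\\
\cZ(\eta)&:=\sum_{k\ge0}(-1)^k\int_{0<t_1<\dots<t_k<\beta}\Tr\big[e^{-(\beta-t_k)K}B(t_k)e^{-(t_k-t_{k-1})K}\cdots B(t_1)e^{-t_1K}\big]\,\d t.\label{eq:Z}
\end{align}
Given a matrix function $C(\omega)$, let $\check C(t):=T\sum_\omega e^{-\i\omega t}C(\omega)$. Sums and products over $\omega$ always run over $\pi T(2\mathbb Z+1)$. We denote by $\int\d\mu_C$ the Gaussian integral with $\int\eta_i(t)\bar\eta_j(s)\,\d\mu_C=\check C_{ij}(t-s)$, where $\check C(0):=\check C(0^-)$. We define $Z_C:=\int\cZ\,\d\mu_C$. The matrix $\cT(\omega)$ is the derivative of $\log Z_C$ with respect to the single value $C(\omega)$:
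\begin{equation}\label{eq:T}
\operatorname{tr}\big(\cT(\omega)Y\big):=\partial_s\log Z_{C+sY\mathbf 1_{\{\omega\}}}\big|_{s=0}.
\end{equation}
By Lemma \ref{lm:Wick}, this agrees with \eqref{eq:S}.

We call $D$ \emph{soft at scale $\sigma$} if it is holomorphic in the sector $|\operatorname{Im}\omega|<\frac12|\operatorname{Re}\omega|$ and satisfies there
\begin{equation}\label{eq:soft}
\|D(\omega)\|\le\mathrm C_D\min(1,\sigma^2/|\omega|^2).
\end{equation}
In this section, constants depend only on $N$, on $\mathrm C_D\ge1$, and on the number $\Theta$ below.

\begin{theorem}\label{thm:IR}
There exist $\lambda_c,t_c>0$ with the following property. Let $0<\gamma\le\sigma$, $0<T\le t_c\gamma$, $0\le\lambda\le\lambda_c$, and let $D$ be soft at scale $\sigma$. Suppose that
\begin{itemize}
\item[(a)] $E(K)=0$, $\Gap(K)\ge\gamma$ and $\Tr e^{-\beta K/4}\le\Theta$;
\item[(b)] $\|(K+\gamma)^{-1/4}Y(K+\gamma)^{-1/4}\|\le\lambda\gamma^{1/2}$ for $Y=b$, $Y=\sigma^{1/2}O_i$ and $Y=\sigma X_{ij}$.
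\end{itemize}
Then $Z_D\ne0$ and
\begin{equation}\label{eq:free}
T\,\big|\log|Z_D|\big|\lesssim\lambda\gamma+Te^{-\gamma/(8T)}.
\end{equation}
Moreover, $\cT_\pm:=\cT(\pm\pi T)$ and $D_\pm:=D(\pm\pi T)$ satisfy
\begin{equation}\label{eq:optical}
\|\cT_\pm\|\le\frac1{4\mathrm C_D},\qquad\big\|\cT_+-\cT_-+\cT_+(D_+-D_-)\cT_-\big\|\lesssim(T/\gamma)^{1/6}.
\end{equation}
\end{theorem}

\subsection{Preliminary lemmas}

Fix a smooth even function $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let
\[
\kappa:=1/64,\qquad\sigma_n:=\kappa^n\sigma,\qquad\gamma_n:=\kappa^n\gamma,\qquad\varphi_n(\omega):=\varphi(\omega/\sigma_n)\quad(n\ge1),
\]
and let $\varphi_0(\omega):=\varphi(\omega/\omega_{\max})$ with $\omega_{\max}\ge\sigma$. We prove the theorem for $Z_{\varphi_0D}$, uniformly in $\omega_{\max}$. This suffices. Indeed, the $k$-th term of \eqref{eq:Z} has kernels of total variation at most $\mathrm{const}^{k+1}/k!$. By Gram's inequality \eqref{eq:Gram} and dominated convergence, $Z_{\varphi_0D}$ and its derivatives \eqref{eq:T} therefore converge as $\omega_{\max}\to\infty$. We may now keep only the Fourier components of $\eta$ with $|\omega|\le2\omega_{\max}$, so that the Grassmann algebra is finite-dimensional.

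We represent its elements as $V=\sum_k\int\eta(\xi_1)\cdots\eta(\xi_k)\,V_k(\d\xi)$. Here $\xi_j$ consists of a time, an index, and the choice between $\eta$ and $\bar\eta$, and the kernels $V_k$ are complex measures. For the kernels at hand we set
\[
\|V\|_{r,w}:=T\sum_kr^k\int\big(1+w\operatorname{diam}\xi\big)\,|V_k|(\d\xi),
\]
where $\operatorname{diam}\xi$ is the diameter of the set of times on the circle of length $\beta$. All our elements contain as many factors $\eta$ as $\bar\eta$, and are invariant under time translations. We average their kernels over translations, which does not increase the norm. A quadratic element then has the form $\int\bar\eta\,(\check Q*\eta)\,\d t$. We identify it with the function $Q(\omega)$, and put
\[
|Q|_w:=\sum_{i,j}\int_{-\beta/2}^{\beta/2}(1+w|t|)\,|\check Q_{ij}|(\d t).
\]
This norm is submultiplicative and dominates $\sup_\omega\|Q(\omega)\|$.

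The first lemma shows that a gapped core acts on the soft electrons as a small interaction, almost local in time.

\begin{lemma}\label{lm:polymer}
Fix $a_0>0$. Under \emph{(a)} and \emph{(b)}, and for $\lambda_c,t_c$ small enough, $\cZ=e^{-V}$ with
\[
\|V\|_{a_0\sigma^{1/2},\gamma}\lesssim\lambda\gamma+Te^{-\gamma/(8T)}.
\]
\end{lemma}

\begin{proof}
By cyclicity of the trace and antiperiodicity, $\cZ$ is invariant under time translations. Let $P$ project onto the ground state $\Psi$ of $K$, and let $\bar P:=1-P$. The times in \eqref{eq:Z} cut the circle into arcs. On each arc we write $e^{-sK}=P+\bar Pe^{-sK}$, and at each vertex we choose one term of $B$.

If at least one arc carries $P$, the trace factorizes into expectations in $\Psi$ of the maximal strings of vertices joined by arcs carrying $\bar P$. We call such a string a polymer; its support is a closed arc or a point. If no arc carries $P$, we regard the whole term as one \emph{winding} polymer, supported on the circle. This includes the term $\Tr\bar Pe^{-\beta K}$. Since $\Psi$ has a definite particle number, the activity of a polymer is a number times an even monomial. Activities therefore commute, and $\cZ$ is the partition function of a gas of polymers with disjoint supports.

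Write $|A|$ for the length of the support of $A$. Let $m$ be the positive measure on polymers obtained from the absolute value of the numerical activity, multiplied by $a_0\sigma^{1/2}$ for each field and by $e^{\gamma|A|/8}$. By the spectral theorem,
\begin{equation}\label{eq:arc}
\big\|(K+\gamma)^{1/2}\bar Pe^{-3sK/4}\big\|\lesssim s^{-1/2}e^{-\gamma s/2}.
\end{equation}
Insert $(K+\gamma)^{-1/4}(K+\gamma)^{1/4}$ on both sides of each vertex. By (b) and \eqref{eq:arc}, the strings with $k$ vertices and arc lengths $s_1,\dots,s_{k-1}$ have total activity, including the field factors, at most
\[
\gamma^{1/2}(\mathrm C\lambda\gamma^{1/2})^k\prod_{j<k}s_j^{-1/2}e^{-\gamma s_j/2}.
\]
We integrate over the $s_j$ and sum over $k$. For small $\lambda$, this gives
\begin{equation}\label{eq:string}
\int e^{\gamma|A|/4}\,m(\d A)\lesssim\lambda\gamma\quad\text{per unit of starting time.}
\end{equation}

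For winding polymers we use H\"older's inequality for traces, with the exponent $\beta/s_j$ on the $j$-th arc. The factors $e^{-s_jK/4}$ left over from \eqref{eq:arc} contribute $\Tr e^{-\beta K/4}\le\Theta$. The integral of $\prod_{j=1}^ks_j^{-1/2}$ over $0<t_1<\dots<t_k<\beta$ equals $\frac12(\pi\beta)^{k/2}/\Gamma(\frac k2+1)$. The total winding activity is thus at most
\[
\Theta e^{-\gamma\beta/2}\sum_{k\ge0}\frac{(\mathrm C\lambda^2\gamma\beta)^{k/2}}{\Gamma(\frac k2+1)}\le2\Theta\,e^{-\gamma\beta/2+\mathrm C\lambda^2\gamma\beta}.
\]

Take $a(A):=1+\gamma|A|/8$. The starting times for which a string $A'$ meets $A$ have measure at most $|A|+|A'|$. By \eqref{eq:string} and the winding bound,
\[
\int_{A'\text{ meets }A}e^{a(A')}m(\d A')\lesssim\lambda\gamma|A|+\lambda+e^{-\gamma\beta/8}.
\]
The left side is therefore at most $a(A)$ for small $\lambda_c,t_c$. Likewise $\int e^a\,\d m\lesssim\lambda\gamma\beta+e^{-\gamma\beta/8}$. We can now apply Lemma \ref{lm:cluster}, and we let $-V$ be the cluster series. A cluster $A_1,\dots,A_p$ has diameter at most $\sum_j|A_j|$, so that its weight $1+\gamma\operatorname{diam}$ is at most $8\prod_je^{\gamma|A_j|/8}$. Hence $\|V\|_{a_0\sigma^{1/2},\gamma}\le8T\int e^a\,\d m$.
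\end{proof}

For a scalar function $u$ and a matrix function $\Sigma$, we introduce the dressed covariance
\[
D[u,\Sigma]:=uD(1+u\Sigma D)^{-1}.
\]
It satisfies
\begin{equation}\label{eq:dress}
1+QD[u,\Sigma]=\big(1+u(\Sigma+Q)D\big)(1+u\Sigma D)^{-1},
\end{equation}
and consequently $D[u,\Sigma](1+QD[u,\Sigma])^{-1}=D[u,\Sigma+Q]$. Let $n_*$ be the largest $n$ with $\sigma_n\ge\pi T$.

\begin{lemma}\label{lm:shell}
There are constants $c_*,g_0,\alpha_0>0$ such that, if $n\le n_*$ and $|\Sigma|_{\gamma_n}\le c_*$, then $C_n:=D[\varphi_n,\Sigma]-D[\varphi_{n+1},\Sigma]$ satisfies
\[
|C_n|_{\gamma_n}\le\alpha_0,\qquad T\sum_\omega\|C_n(\omega)\|\le g_0^2\sigma_n,\qquad T\sum_\omega\|D[\varphi_n,\Sigma](\omega)\|\le g_0^2\sigma_n .
\]
The last bound persists if $D$ is changed at one frequency by a matrix of norm at most $1$.
\end{lemma}

\begin{proof}
Take $c_*\le(2\mathrm C_D+2)^{-1}$, so that all inverses have norm at most $2$. The bounds on the sums then follow from \eqref{eq:soft} and $T\le\sigma_n$. Next,
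\[
C_n=(\varphi_n-\varphi_{n+1})\,D\,(1+\varphi_n\Sigma D)^{-1}(1+\varphi_{n+1}\Sigma D)^{-1}.
\]
On the support of $\varphi_n-\varphi_{n+1}$ we may replace $D$ by $D_n$, where $D_0:=(1-\varphi_2)D$ and $D_n:=\varphi(\omega/2\sigma_n)(1-\varphi_{n+2})D$ for $n\ge1$. By Cauchy's formula, \eqref{eq:soft} also holds, up to a constant, for $\omega^k\partial_\omega^kD$ with $k\le3$ and $\omega$ real. Lemma \ref{lm:Fourier} then gives
\[
|\varphi_n|_{\gamma_n}+|\varphi_{n+1}|_{\gamma_n}+|D_n|_{\gamma_n}\lesssim1 .
\]
For $D_0$, one applies it to dyadic pieces at scales $x\gtrsim\sigma$ and sums the factors $\sigma^2/x^2$. If $c_*$ is small, the Neumann series of both inverses converge in $|\cdot|_{\gamma_n}$.
\end{proof}

We now fix $a_0:=4g_0$ in Lemma \ref{lm:polymer}, and set
\[
r_n:=a_0\sigma_n^{1/2},\qquad\varepsilon:=\sigma^{-1}\|V\|_{r_0,\gamma}.
\]
Since $\gamma\le\sigma$, the number $\varepsilon$ can be made as small as we wish by decreasing $\lambda_c$ and $t_c$.

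\begin{lemma}\label{lm:induction}
If $\varepsilon$ is small enough, there exist numbers $c_n$, quadratic elements $Q_n$, and elements $V_n$ with terms of degree at least $4$, for $0\le n\le n_*$, such that
\begin{equation}\label{eq:bounds}
\|V_n\|_{r_n,\gamma_n}\le2^{-n}\varepsilon\sigma_n,\qquad|c_n|\lesssim2^{-n}\varepsilon\sigma_n,\qquad|Q_n|_{\gamma_n}\lesssim2^{-n}\varepsilon .
\end{equation}
With $\Sigma_n:=Q_0+\dots+Q_n$ and $\Sigma_{-1}:=0$, they satisfy
\begin{equation}\label{eq:flow}
Z_{\varphi_0D}=\prod_{p=0}^n\Big(e^{-\beta c_p}\prod_\omega\det\big(1+Q_pD[\varphi_p,\Sigma_{p-1}]\big)\Big)\int e^{-V_n}\,\d\mu_{D[\varphi_n,\Sigma_n]}.
\end{equation}
Moreover, $c_n$, $Q_n$ and $V_n$ do not depend on the values $D(\pm\pi T)$.
\end{lemma}

\begin{proof}
We use the Gaussian identity
\begin{equation}\label{eq:Gauss}
\int e^{-Q}\,(\cdot)\,\d\mu_C=\prod_\omega\det(1+QC)\int(\cdot)\,\d\mu_{C(1+QC)^{-1}}.
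\end{equation}
Split $V=\beta c_0+Q_0+V_0$ according to the degree. Then \eqref{eq:Gauss} gives the case $n=0$.

Suppose that the lemma holds up to some $n<n_*$. By \eqref{eq:bounds}, $|\Sigma_n|_{\gamma_n}\lesssim\varepsilon$, so that Lemma \ref{lm:shell} applies. Write $D[\varphi_n,\Sigma_n]=C_n+D[\varphi_{n+1},\Sigma_n]$. We integrate the field of covariance $C_n$ by means of Lemma \ref{lm:tree}, with $g=g_0\sigma_n^{1/2}$ and $r=r_n/2$. Here $r+2g=r_n$, and the smallness condition holds if $16\alpha_0g_0^{-2}\varepsilon\le1$. The result is $e^{-V'}$, where
\[
\|V'\|_{r_n/2,\gamma_n}\le2^{1-n}\varepsilon\sigma_n .
\]
Split $V'=\beta c_{n+1}+Q_{n+1}+V_{n+1}$. Then $|c_{n+1}|\le2^{1-n}\varepsilon\sigma_n$ and $|Q_{n+1}|_{\gamma_n}\le8a_0^{-2}2^{-n}\varepsilon$. Since $r_{n+1}=\frac14(r_n/2)$ and $V_{n+1}$ has degree at least $4$,
\[
\|V_{n+1}\|_{r_{n+1},\gamma_{n+1}}\le4^{-4}\,2^{1-n}\varepsilon\sigma_n=2^{-n-1}\varepsilon\sigma_{n+1}.
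\]
Using \eqref{eq:Gauss} and \eqref{eq:dress}, we obtain \eqref{eq:flow} for $n+1$. Finally, $\varphi_n=\varphi_{n+1}=1$ at $\pm\pi T$. Hence $C_n$ vanishes at these two frequencies, whatever the values of $D$ there.
\end{proof}

\subsection{Proof of Theorem \ref{thm:IR}}
$\quad$

\noindent\textbf{Step 1.} Take $n=n_*$ in \eqref{eq:flow}, and call the last integral $z_*$. We have $\beta\sigma_{n_*}\le64\pi$ and $2^{-n_*}\lesssim(T/\sigma)^{1/6}$. Gram's inequality and Lemma \ref{lm:shell} give
\begin{equation}\label{eq:last}
|z_*-1|\le\exp\big(\beta\|V_{n_*}\|_{r_{n_*},0}\big)-1\lesssim\varepsilon\,(T/\sigma)^{1/6}.
\end{equation}
By \eqref{eq:bounds} and \eqref{eq:soft}, the $p$-th factor in \eqref{eq:flow} has a logarithm of size $\lesssim2^{-p}\varepsilon\beta\sigma_p$. Thus $Z_{\varphi_0D}\ne0$ and $T|\log|Z_{\varphi_0D}||\lesssim\varepsilon\sigma$. Together with Lemma \ref{lm:polymer}, this proves \eqref{eq:free}.

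\smallskip\noindent\textbf{Step 2.} Let $\omega=\pm\pi T$, and replace $D(\omega)$ by $D(\omega)+sY$ with $\|Y\|\le1$ and $|s|\le1$. In \eqref{eq:flow}, only $z_*$ and the determinants at the frequency $\omega$ depend on $s$. By \eqref{eq:dress}, the product of these determinants is $\det\big(1+\Sigma_{n_*}(\omega)(D(\omega)+sY)\big)$. The function $z_*$ is holomorphic in $s$ and still obeys \eqref{eq:last}. Cauchy's estimate then gives, with $\Sigma_\pm:=\Sigma_{n_*}(\pm\pi T)$,
\begin{equation}\label{eq:TSigma}
\big\|\cT_\pm-(1+\Sigma_\pm D_\pm)^{-1}\Sigma_\pm\big\|\lesssim\varepsilon\,(T/\sigma)^{1/6}.
\end{equation}
Since $\|\Sigma_\pm\|\lesssim\varepsilon$, the first bound in \eqref{eq:optical} follows.

\smallskip\noindent\textbf{Step 3.} Since $|e^{\i\pi Tt}-e^{-\i\pi Tt}|\le\min(2,2\pi T|t|)$ and $2^{-n}=\kappa^{n/6}$,
\[
\|\Sigma_+-\Sigma_-\|\lesssim\sum_{n}2^{-n}\min(1,T/\gamma_n)\lesssim(T/\gamma)^{1/6}.
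\]
We may therefore replace $\Sigma_-$ by $\Sigma_+$ in \eqref{eq:TSigma}, at the cost of an error $O((T/\gamma)^{1/6})$. The matrices $t_\pm:=(1+\Sigma_+D_\pm)^{-1}\Sigma_+$ satisfy $t_+-t_-=-t_+(D_+-D_-)t_-$. This proves the second bound in \eqref{eq:optical}. \qed

\section{Proof of Theorems \ref{thm:RKKY} and \ref{thm:JV}}\label{sec:proofs}

We first check that the cutoff system of Section \ref{sec:gap} fits into Theorem \ref{thm:IR}.

\begin{lemma}\label{lm:weak}
Let $J,h,\sigma,\gamma$ be as in Theorem \ref{thm:gap}, and let $D:=G-G_\sigma$. Consider the core
\[
K=K_\sigma,\qquad O_i=J\sum_jM_{ij}\psi_j,\qquad X_{ij}=JM_{ij},
\]
with $b$ an arbitrary operator on $\Himp$. Then $D$ is soft at scale $\sigma$, with $\mathrm C_D$ independent of $J$. Condition \emph{(a)} holds for $T\le J^2$, and \emph{(b)} holds with $\lambda\lesssim|J|^{1/9}+\|b\|/\gamma$, where the constant depends on $\delta$. Moreover,
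\begin{equation}\label{eq:f}
e^{-\beta f(J,h+b,T)}=e^{-\beta E_\sigma}Z_D\big/\Tr e^{-\beta H_0}.
\end{equation}
\end{lemma}

\begin{proof}
In the sector, $|\epsilon-\i\omega|^2\gtrsim\epsilon^2+|\omega|^2$. The energies $|\epsilon|>\sigma$ are displaced by at most $\sigma^2$. Their contribution to $D$ is therefore $\lesssim\min(\sigma,\sigma^2/|\omega|^2)$. The energies $|\epsilon|\le\sigma$ have mass $\lesssim\sigma$ and are displaced by at most $\sigma$, so they contribute $\lesssim\sigma^2/|\omega|^2$. Their contribution is also bounded. For $G_\sigma$ this is clear. For $G$ it follows from the Lipschitz continuity of $\rho$ and
\[
\int_{-\sigma}^\sigma\frac{\d\epsilon}{\epsilon-\i\omega}=\int_0^\sigma\frac{2\i\omega\,\d\epsilon}{\epsilon^2+\omega^2}=O(1).
\]
Condition (a) is contained in Theorem \ref{thm:gap}. For (b), we use \eqref{eq:vertex} and the bounds
\[
|J|\sigma^{3/4}\ell^{1/4}/\gamma\lesssim|J|^{1/8}\ell^{1/4},\qquad|J|\sigma/\gamma\lesssim|J|^{1/2}.
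\]
Formula \eqref{eq:f} is Lemma \ref{lm:Wick}(ii).
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:RKKY}.}\quad
Choose $\delta,r>0$ so that, for every self-adjoint $b$ with $\|b\|\le2r$, the operator $J^2(h_0+b)$ satisfies \eqref{eq:A} after subtraction of its lowest eigenvalue. Such a constant shifts $f$ and $E(h+J^2\HR)$ equally, and we ignore it. The trace in \eqref{eq:f} is taken over the bath only. As in Step 2 of the proof of Theorem \ref{thm:gap}, it lies between $1$ and $2$.

Apply Lemma \ref{lm:weak} and Theorem \ref{thm:IR} with $h=J^2h_0$ and the complex perturbation $J^2b$, $\|b\|<2r$. This is allowed if $r$ and $J_c$ are small. The entire function $b\mapsto e^{-\beta f}$ then has no zero in this ball, and $|\operatorname{Re}f|\lesssim J^2$ there. Since $f$ is real at $b=0$, the Borel--Carath\'eodory inequality gives $|f|\lesssim J^2$ for $\|b\|<r$.

For self-adjoint $b$, apply the same results with $h=J^2(h_0+b)$ and no perturbation. By \eqref{eq:gap}, \eqref{eq:free} and \eqref{eq:f},
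\[
\big|J^{-2}f(J,J^2(h_0+b),T)-E(\HR+h_0+b)\big|\lesssim|J|^{1/9}+T/J^2 .
\]
A bounded family of holomorphic functions that converges at all real points of a ball converges locally uniformly, by Vitali's theorem. This proves (i).

For (ii), the spectral representation of the Green functions gives $\cT_-=\cT_+^*$. As $T\to0$ we have $D_+-D_-\to2\pi\i\rho_0$, by (H) and because $G_\sigma$ is continuous at $0$. By \eqref{eq:optical},
\[
\cT_+-\cT_+^*+2\pi\i\,\cT_+\rho_0\cT_+^*\to0.
\]
Multiplying by $\rho_0^{1/2}$ on both sides, we get $\cS_T\cS_T^*\to1$. \qed

\medskip\noindent\emph{Proof of Theorem \ref{thm:JV}.}

\smallskip\noindent\textbf{Step 1.} We first record the consequences of (S). By rotation invariance, the imaginary time Green function is $\delta_{\alpha\alpha'}g_{ab}(t)$. Since $H_\Lambda$ is real in the occupation number basis, $g(t)$ is real and symmetric. The transformation
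\[
c_{x\uparrow}\mapsto\pm c^*_{x\downarrow},\qquad c_{x\downarrow}\mapsto\mp c^*_{x\uparrow}\qquad(x\in\mathbb L_\pm)
\]
preserves $H_\Lambda$, and gives $g(t)=g(\beta-t)$. Hence $\cG$, $G$ and $\cT$ are odd functions of $\omega$. In particular $\cT_+^*=\cT_-=-\cT_+$, so that $\cS_T$ is self-adjoint. Also $\nu$ is even. Thus $G(\omega)\to\pm\i\pi\rho_0$ as $\omega\to0$ in the half of the sector where $\pm\operatorname{Re}\omega>0$.

Observe that \eqref{eq:optical} and $\cT_-=-\cT_+$ imply $2\|\cT_+\|\le\frac12\|\cT_+\|+\mathrm C(T/\gamma)^{1/6}$. Therefore, whenever Theorem \ref{thm:IR} applies and its $T$-matrix is odd,
\begin{equation}\label{eq:pinned}
\|\cT_+\|\lesssim(T/\gamma)^{1/6}.
\end{equation}

\smallskip\noindent\textbf{Step 2.} We prove (i). By Remark \ref{rk:1}(2), $L_{12}\ge0$. The operator $h=I(S_1\cdot S_2+\frac34)$ has $E(h)=0$ and $\|h\|=I$. Moreover,
\[
\Gap(h+J^2\HR)=I-L_{12}J^2\ge\frac{\delta}{1+L_{12}+\delta}\,(J^2+I).
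\]
Thus \eqref{eq:A} holds with a constant independent of $I$ and $J$. By Lemma \ref{lm:weak} and \eqref{eq:pinned}, $\cT_+\to0$, and so $\cS_T\to1$.

\smallskip\noindent\textbf{Step 3.} We prove (ii). We now include the sites $x_1,x_2$ in the core, and take the other sites as the bath. Let $\mathsf t'$ be the restriction of $\mathsf t$ to them. By (S), there is no hopping within $\{x_1,x_2\}$. The core is coupled linearly to the bath, with $O_i=\psi_i$ and $X_{ij}=0$. The bath Green function is
\[
G'_{ab}(\omega)=\langle\mathsf t\delta_{x_a},(\mathsf t'-\i\omega)^{-1}\mathsf t\delta_{x_b}\rangle .
\]
Schur's formula gives $G'(\omega)=-\i\omega-G(\omega)^{-1}$. Since $\rho_0$ is invertible, Step 1 shows that $G'$ is bounded in the sector.

Let $m_{ab}:=\langle\mathsf t\delta_{x_a},\mathsf t\delta_{x_b}\rangle$ be the total mass of the spectral measure of $G'$. We use an auxiliary bath of four modes of energy $J\ge1$, with Green function $m/(J-\i\omega)$. The difference $D:=G'-m/(J-\i\omega)$ satisfies $\|D(\omega)\|\lesssim\min(1,J/|\omega|^2)$. It is therefore soft at scale $\sigma:=J^{1/2}$.

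Add the auxiliary bath to the core, as in Lemma \ref{lm:Wick}(ii). The terms of the enlarged Hamiltonian that are proportional to $J$ have a unique ground state, with gap $3J/4$. In this state each impurity forms a singlet with the electron on its site, and the auxiliary modes are empty. The remaining terms have norm $\lesssim1+I$. For $J\ge\mathrm C(1+I)$, condition (a) thus holds with $\gamma:=\sigma$ and with $\Theta$ equal to the dimension of the enlarged core. Condition (b) holds with $\lambda=J^{-1/4}+\|b\|/\gamma$.

By Lemma \ref{lm:Wick}(iii), the $T$-matrix of this representation is $-\cG$, which is odd. Hence \eqref{eq:pinned} gives $\cG(\pi T)\to0$. By \eqref{eq:S}, the $T$-matrix of the original model then tends to $(\i\pi\rho_0)^{-1}$, and $\cS_T\to-1$.

In Steps 2 and 3, the bound \eqref{eq:free} holds for all complex $b$ in a ball independent of $T$. The Borel--Carath\'eodory inequality and Cauchy's estimate therefore bound the susceptibilities as $T\to0$.

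\smallskip\noindent\textbf{Step 4.} We prove (iii). Fix $I>0$, and choose $0<J_1<J_2$ in the regions (i) and (ii) respectively. For each $T>0$, the self-adjoint matrix $\cS_T$ is continuous in $J$, by Lemma \ref{lm:Wick}(i). For small $T$, its largest eigenvalue is positive at $J_1$ and negative at $J_2$. It therefore vanishes at some $J(T)\in(J_1,J_2)$. We take for $J_*$ an accumulation point of $J(T)$ as $T\to0$. \qed

\appendix
\section{Standard estimates}

A core is coupled to a free Fermi gas, the bath, by substituting bath operators for $\eta_i,\bar\eta_i$ in $B$. The model \eqref{eq:H} is the case $K=h$, $O_i=0$, $X_{ij}=JM_{ij}$. We shall use Gram's inequality in the following form: if $g^2\ge T\sum_\omega\|C(\omega)\|$, then
\begin{equation}\label{eq:Gram}
\Big|\int\eta(\xi_1)\cdots\eta(\xi_k)\,\d\mu_C\Big|\le g^k .
\end{equation}
It holds because the polar decomposition of $C(\omega)$ expresses $\check C_{ij}(t-s)$ as a scalar product of two vectors of norm at most $g$.

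\begin{lemma}\label{lm:Wick}
Let the bath have Green function $G$ in infinite volume.
\begin{itemize}
\item[(i)] The partition function divided by that of the bath converges to $Z_G$ as the volume grows. The Green functions converge as well. The convergence is locally uniform in the couplings, on which the limits depend continuously.
\item[(ii)] Suppose that $G=G_1+D$, where $D$ is soft and $G_1$ comes from a finite bath with Hamiltonian $H_1$ and fields $\psi^1$. Then $Z_G=Z_D^1/\Tr e^{-\beta H_1}$. Here $Z^1_D$ refers to the core enlarged by this bath, that is, $K$ is replaced by $K+H_1$ and $\eta$ by $\psi^1+\eta$.
\item[(iii)] With $\cT$ defined by \eqref{eq:T}, the interacting Green function of the bath is $G-G\cT G$. If $X_{ij}=0$, then $-\cT$ is the interacting Green function of the operators $O_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand in the coupling by Duhamel's formula. By H\"older's inequality for traces, the $k$-th term is at most $\mathrm{const}^{k+1}/k!$, uniformly in the volume. By Wick's theorem, its bath factor is a determinant of values of the imaginary time propagator. These values converge, because the one-particle Hamiltonians converge strongly. This proves (i).

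Expanding each determinant according to $G=G_1+D$ amounts to replacing $\eta$ by the sum of two independent Gaussian fields. The resulting double series converges absolutely, by H\"older's inequality for $\psi^1$ and \eqref{eq:Gram} for $D$. Resumming the terms in $\psi^1$ gives (ii).

For (iii), two external bath fields are contracted either with each other, which gives $G$, or with two fields of $\cZ$. The second alternative involves the second Grassmann derivative of $\cZ$. The same derivative appears when \eqref{eq:T} removes one contraction. If $X_{ij}=0$, it inserts one $O_i$ and one $O_j^*$ in the trace.
\end{proof}

The next lemma is the hard-core case of \cite[Theorem 1]{Ue}, a version of the criterion of \cite{KP}. Let $\phi(A_1,\dots,A_p)$ be $1/p!$ times the sum of $(-1)^{\#\text{edges}}$ over the connected graphs on $\{1,\dots,p\}$ whose edges all join intersecting polymers.

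\begin{lemma}\label{lm:cluster}
Let $m$ be a positive measure on polymers and let $a\ge0$. Suppose that $\int e^a\,\d m<\infty$ and that $\int_{A'\text{ meets }A}e^{a(A')}m(\d A')\le a(A)$ for all $A$. Then
\[
\sum_{p\ge1}\int|\phi|\,\d m^{\otimes p}\le\int e^a\,\d m .
\]
For activities $z$ dominated by $m$, the partition function of disjoint polymers equals $\exp\sum_{p\ge1}\int\phi\,\d z^{\otimes p}$.
\end{lemma}

The last identity is an identity of power series. It therefore also holds for activities in the commutative algebra of even Grassmann elements, where the bound ensures convergence.

The following estimate is of the type proved in \cite{GK,Le,SW}. We include the derivation because of the weights.

\begin{lemma}\label{lm:tree}
Let $g^2\ge T\sum_\omega\|C(\omega)\|$ and $\alpha\ge|C|_w$. If $16\alpha g^{-2}\|V\|_{r+2g,w}\le1$, then
\[
\int e^{-V(\eta+\eta')}\,\d\mu_C(\eta')=e^{-V'(\eta)}\quad\text{with}\quad\|V'\|_{r,w}\le2\|V\|_{r+2g,w}.
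\]
\end{lemma}

\begin{proof}
We use the Battle--Brydges--Federbush formula \cite{Le,GM}. The truncated expectation of $p$ even monomials is a signed sum over the choices of $p-1$ contractions that connect the monomials into a tree. Each choice contributes the product of the $p-1$ covariances, times an average of Gram determinants. These determinants are bounded by $g$ per remaining field.

The term of order $p$ in $V'$ is, up to sign, $1/p!$ times the truncated expectation of $p$ copies of $V$. At a vertex with $k$ fields and $d$ tree lines, each of the other $k-d$ fields is either external or enters the determinant. This gives the factor
\[
\frac{k!}{(k-d)!}(r+g)^{k-d}\le d!\,g^{-d}(r+2g)^k .
\]
The diameter of all the times is at most the sum of the diameters of the vertices and of the lengths of the lines. Hence the weight is at most the product of their weights. By translation invariance, we can integrate from the leaves of the tree, and each line costs $\alpha$. There are $(p-2)!/\prod_j(d_j-1)!$ trees with degrees $d_1,\dots,d_p$, and
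\[
\sum_{d_1+\dots+d_p=2p-2}\ \prod_jd_j=\binom{3p-3}{p-2}\le8^{p-1}.
\]
The term of order $p\ge2$ thus has norm at most $(8\alpha g^{-2})^{p-1}\|V\|^p_{r+2g,w}$. The same bound is immediate for $p=1$. Summing over $p$ concludes the proof.
\end{proof}

\begin{lemma}\label{lm:Fourier}
Let $x>0$, and let $u\in C^3(\mathbb R)$ be supported in $|\omega|\lesssim x$, with $\|\partial^ku\|\lesssim x^{-k}$ for $0\le k\le3$. Then $|u|_w\lesssim1$ for $w\lesssim x$, uniformly in $\beta$.
\end{lemma}

\begin{proof}
After three integrations by parts, the inverse Fourier transform of $u$ on $\mathbb R$ is bounded by $\mathrm Cx(1+x|t|)^{-3}$. By Poisson's formula, $\check u$ is its antiperiodization.
\end{proof}

\end{document}
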